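\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Imaginary crystal bases and Clifford relations]
{Imaginary crystal bases for $U_q(\widehat{\mathfrak{sl}(2)})$ and Clifford relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cox, Futorny and Misra that reduced
imaginary Verma modules for $U_q(\widehat{\mathfrak{sl}(2)})$ have imaginary
crystal bases. After a shift of indices, the Kashiwara-type operators satisfy
Clifford relations modulo $q^2$, and the crystal basis becomes the standard
basis of an exterior algebra.
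\end{abstract}
\maketitle

\section{Introduction}

We give a short proof that reduced imaginary Verma modules for
$U_q(\widehat{\mathfrak{sl}(2)})$ have imaginary crystal bases, which is the
main theorem of \cite{CFM15}. The proof identifies the crystal operators with
exterior multiplication and contraction.

Let $\alpha$ be the positive root of $\mathfrak{sl}(2)$ and $\delta$ the null
root of $\widehat{\mathfrak{sl}(2)}$. Declaring the roots $\alpha+k\delta$
$(k\in\mathbb Z)$ and $l\delta$ $(l>0)$ to be positive gives one of the
nonstandard Borel subalgebras studied by Jakobsen and Kac \cite{JK85} and by
Futorny \cite{Fut94}. Its Verma modules are called imaginary. They were
quantized in \cite{CFKM97}. At level zero they are reducible, and one passes to
a quotient $\tilde M_q(\lambda)$, the reduced imaginary Verma module.

The canonical bases of Lusztig \cite{Lus90} and the crystal bases of Kashiwara
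\cite{Kas91} are attached to the standard Borel subalgebra. For the imaginary
one, Cox, Futorny and Misra introduced analogues $\Omega_\psi(m)$ of
Kashiwara's $q$-derivations \cite{CFM10}. In \cite{CFM15} they defined
imaginary crystal bases and showed that the ordered monomials give such a basis
of $\tilde M_q(\lambda)$. Their proof starts from the
Poincar\'e--Birkhoff--Witt (PBW) basis, finds by induction a formula at $q=0$
for each of the two families of operators, and then composes these formulas
case by case. Direct sums are treated in \cite{CFM18}. Arias, Futorny and Misra
\cite{AFM23} treat all untwisted types, using operators modified by a twisted
concatenation product.

In this paper we shift the index of each operator by the length of the monomial
on which it acts. Modulo $q^2$, Drinfeld's quadratic relation and the recursion
defining $\Omega_\psi$ then read
\[
\xi_a\xi_{a'}+\xi_{a'}\xi_a=0,\qquad
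\eta_a\xi_{a'}+\xi_{a'}\eta_a=\delta_{a,a'}.
\]
Ordered monomials correspond to finite subsets of $\mathbb Z$, and the
operators insert or delete one element. This replaces the inductions and the
case analysis. It also proves the linear independence of the ordered monomials,
together with their orthonormality modulo $q^2$, which has a long separate
proof in \cite[Section 4]{CFM15}. The only result we quote is the triangular
decomposition of the quantum loop algebra, which serves to set up the module
and the operators.

The shift is a classical device. It is the passage from $(i_j)$ to $(i_j+n-j)$
that straightens Schur functions \cite[I.3]{Mac95}, and it turns Bernstein's
operators into free fermions under the boson--fermion correspondence
\cite[Chapter 14]{Kac90}. Moreover, relation \eqref{quad} below is the one
satisfied by Jing's Hall--Littlewood vertex operators \cite{Jin91} with
parameter $q^2$, and these become Bernstein's operators at $q=0$. What is added
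here is the use of this device for the $\Omega$-operators and imaginary crystal
bases. No result on symmetric functions is needed.

Sections 2 and 3 set up the module and the $\Omega$-operators. In Section 4 we
derive the Clifford relations and the monomial basis. In Section 5 we state the
definition of an imaginary crystal basis and prove the theorem.

\section{Notation}

\subsection{}
Fix a field $\mathbb F$ of characteristic zero and put
$\mathbb K=\mathbb F(q^{1/2})$. The central element $\gamma^{1/2}$ of
$U_q(\widehat{\mathfrak{sl}(2)})$ acts by $1$ on all our modules, so we work in
the quotient $U_q$ where $\gamma^{1/2}=1$. In Drinfeld's presentation, this
$\mathbb K$-algebra has generators $x_k^\pm$ $(k\in\mathbb Z)$, $h_l$
$(l\in\mathbb Z\setminus\{0\})$, $K^{\pm1}$, $D^{\pm1}$ and relations
\begin{gather}
[h_k,h_l]=[K,h_l]=[K,D]=0,\qquad Dh_lD^{-1}=q^lh_l,\label{cartan}\\
Kx_k^\pm K^{-1}=q^{\pm2}x_k^\pm,\qquad Dx_k^\pm D^{-1}=q^kx_k^\pm,
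\label{weights}\\
[h_l,x_k^\pm]=\pm\frac{q^{2l}-q^{-2l}}{l(q-q^{-1})}\,x_{k+l}^\pm,\qquad
[x_k^+,x_l^-]=\frac{\psi(k+l)-\phi(k+l)}{q-q^{-1}},\\
x_k^\pm x_{l+1}^\pm+x_l^\pm x_{k+1}^\pm
=q^{\mp2}\bigl(x_{k+1}^\pm x_l^\pm+x_{l+1}^\pm x_k^\pm\bigr),\label{drinfeld}
\end{gather}
where
\begin{align*}
\sum_{k\in\mathbb Z}\psi(k)z^{-k}
&=K\exp\Bigl((q-q^{-1})\sum_{l>0}h_lz^{-l}\Bigr),\\
\sum_{k\in\mathbb Z}\phi(k)z^{-k}
&=K^{-1}\exp\Bigl((q^{-1}-q)\sum_{l>0}h_{-l}z^{l}\Bigr).
\end{align*}
We abbreviate $x_k^-$ to $x_k$. Relation \eqref{drinfeld} and its special case
$k=l$ then say
\begin{align}
x_kx_{l+1}+x_lx_{k+1}&=q^2(x_{k+1}x_l+x_{l+1}x_k),\label{quad}\\
x_kx_{k+1}&=q^2x_{k+1}x_k.\label{quad0}
\end{align}

Let $\mathcal N_q^\pm$ be the algebra on generators $x_k^\pm$ subject only to
\eqref{drinfeld}. Let $U_q^0$ be the algebra on generators $h_l$, $K^{\pm1}$,
$D^{\pm1}$ subject only to \eqref{cartan}.

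\begin{thm}[{\cite{Bec94}, \cite[Theorem 3.2]{Her05}}]\label{triangular}
The multiplication map
$\mathcal N_q^-\otimes U_q^0\otimes\mathcal N_q^+\to U_q$ is bijective.
\end{thm}

In \cite{Her05}, $q$ is a complex number and $D$ is omitted. Taking $q$
transcendental gives the statement over $\mathbb Q(q)$, hence over $\mathbb K$.
Adjoining $D$ is a skew Laurent extension by an automorphism that preserves
each of the three factors.

\subsection{}
Let $h,c,d$ be the usual basis of the Cartan subalgebra of
$\widehat{\mathfrak{sl}(2)}$, and let $\lambda$ be a weight with
$\lambda(c)=0$. The \emph{reduced imaginary Verma module}
$M=\tilde M_q(\lambda)$ is the $U_q$-module with one generator $v_\lambda$ and
relations
\[
x_k^+v_\lambda=h_lv_\lambda=0\ \text{ for all }k,l,\qquad
Kv_\lambda=q^{\lambda(h)}v_\lambda,\qquad
Dv_\lambda=q^{\lambda(d)}v_\lambda .
\]
By Theorem \ref{triangular}, $f\mapsto fv_\lambda$ is a bijection
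$\mathcal N_q^-\to M$.

We call $x_{i_1}\cdots x_{i_n}v_\lambda$ a \emph{monomial of length $n$}, and
call it \emph{ordered} if $i_1\ge\dots\ge i_n$. By \eqref{weights} its weight
is $\lambda-n\alpha+(i_1+\dots+i_n)\delta$. Hence $M=\bigoplus_{n\ge0}M_n$,
where $M_n$ is spanned by the monomials of length $n$.

\section{The $\Omega$-operators}

Put $x(z)=\sum_kx_kz^{-k}$ and $\delta(z)=\sum_kz^k$, with $k$ running over
$\mathbb Z$, and let
\[
g(t)=\frac{q^2-t}{1-q^2t}=\sum_{r\ge0}g_rt^r .
\]
This is the series called $g_{q^{-1}}(t)$ in \cite{CFM15}. Clearly
\begin{equation}\label{g}
g_r\in\mathbb Z[q^2],\qquad g(t)\equiv-t\pmod{q^2}.
\end{equation}
The operators of \cite{CFM10,CFM15} are the coefficients of the series
$\Omega_\psi(u)=\sum_k\Omega_\psi(k)u^{-k}$ given by
\[
\Omega_\psi(u)\bigl(x(z_1)\cdots x(z_n)\bigr)
=\sum_{p=1}^n\delta(u/z_p)\Bigl(\prod_{j<p}g(z_j/z_p)\Bigr)
x(z_1)\cdots\widehat{x(z_p)}\cdots x(z_n),
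\]
where the hat marks an omitted factor. We write $y_k=\Omega_\psi(-k)$. In
components, the definition says that $y_k(x_{i_1}\cdots x_{i_n})$ is the finite
sum
\begin{equation}\label{defy}
\sum_{p=1}^n\ \sum_{\substack{r_1,\dots,r_{p-1}\ge0\\ r_1+\dots+r_{p-1}=i_p-k}}
g_{r_1}\cdots g_{r_{p-1}}\,
x_{i_1+r_1}\cdots x_{i_{p-1}+r_{p-1}}x_{i_{p+1}}\cdots x_{i_n},
\end{equation}
which is zero for $k>\max_pi_p$. Separating the term $p=1$ from the others
gives $y_k(1)=0$ and
\begin{equation}\label{rec}
y_kx_l=\delta_{k,l}+\sum_{r\ge0}g_r\,x_{l+r}\,y_{k+r},
\end{equation}
where $x_l$ acts by left multiplication.

So far these formulas concern the free algebra on the $x_k$. For completeness
we check that they respect \eqref{quad}.

\begin{prop}
The operators $y_k$ descend to $\mathcal N_q^-$.
\end{prop}

\begin{proof}
The ideal $I$ of relations is generated by the coefficients $R_{kl}$ of
\[
R(z,w)=(w-q^2z)x(z)x(w)+(z-q^2w)x(w)x(z).
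\]
Relation \eqref{rec} says
$\Omega_\psi(u)x(z)=\delta(u/z)+g(z/u)x(z)\Omega_\psi(u)$. Using it twice gives
\begin{multline*}
\Omega_\psi(u)R(z,w)-g(z/u)g(w/u)R(z,w)\Omega_\psi(u)\\
=\delta(u/z)\bigl[(w-q^2z)+(z-q^2w)g(w/z)\bigr]x(w)+(z\leftrightarrow w).
\end{multline*}
The bracket is zero by the definition of $g$, so $y_m(R_{kl}f)\in I$ for all
$m$ and $f$. By \eqref{rec} and induction on $s$, also
$y_m(x_{i_1}\cdots x_{i_s}R_{kl}f)\in I$.
\end{proof}

The Kashiwara-type operators on $M$ are
\[
\tilde x_m^-(fv_\lambda)=x_mfv_\lambda,\qquad
\tilde\Omega_\psi(-m)(fv_\lambda)=y_m(f)v_\lambda
\qquad(f\in\mathcal N_q^-).
\]
We keep the short names $x_m$ and $y_m$ for them.

\section{Shifted operators and their relations}

Let $L\subset M$ be the $\mathbb Z[q^2]$-span of \emph{all} monomials, ordered
or not. It is stable under the $x_m$, and under the $y_m$ by \eqref{g} and
\eqref{defy}. We write $\equiv$ for equality in $L/q^2L$.

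For $a\in\mathbb Z$ define operators $\xi_a$ and $\eta_a$ on $M$ by
$\eta_av_\lambda=0$ and
\begin{equation}\label{shift}
\xi_a=x_{a-n}\colon M_n\to M_{n+1},\qquad
\eta_a=y_{a-n}\colon M_{n+1}\to M_n\qquad(n\ge0).
\end{equation}
They also preserve $L$.

\begin{prop}\label{clifford}
On $L/q^2L$ we have
\[
\xi_a\xi_{a'}+\xi_{a'}\xi_a=0,\qquad \xi_a^2=0,\qquad
\eta_a\xi_{a'}+\xi_{a'}\eta_a=\delta_{a,a'}.
\]
\end{prop}

\begin{proof}
Put $k=a-n$ and $l=a'-n$. On $M_n$ the three left-hand sides are
\[
x_{k-1}x_l+x_{l-1}x_k,\qquad x_{k-1}x_k,\qquad y_kx_l+x_{l+1}y_{k+1}.
\]
Modulo $q^2$, the first two vanish by \eqref{quad} and \eqref{quad0}, and the
third is $\delta_{k,l}$ by \eqref{rec} and \eqref{g}.
\end{proof}

For a finite set $S=\{a_1>\dots>a_n\}\subset\mathbb Z$, possibly empty, put
\[
v_S=\xi_{a_1}\cdots\xi_{a_n}v_\lambda
=x_{a_1-(n-1)}\,x_{a_2-(n-2)}\cdots x_{a_n}v_\lambda .
\]
As $S$ varies, this lists each ordered monomial once. Let
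$\varepsilon(a,S)=(-1)^{\#\{s\in S\,\mid\,s>a\}}$. Anticommuting $\xi_a$ or
$\eta_a$ to the right by Proposition \ref{clifford}, and using
$\eta_av_\lambda=0$, we get the usual rules for exterior multiplication and
contraction:
\begin{equation}\label{wedge}
\begin{aligned}
\xi_av_S&\equiv\varepsilon(a,S)\,v_{S\cup\{a\}},&\quad
\eta_av_S&\equiv0&\quad&\text{if }a\notin S,\\
\xi_av_S&\equiv0,&
\eta_av_S&\equiv\varepsilon(a,S)\,v_{S\setminus\{a\}}&&\text{if }a\in S.
\end{aligned}
\end{equation}

\begin{prop}\label{basis}
The vectors $v_S$ form a $\mathbb Z[q^2]$-basis of $L$ and a $\mathbb K$-basis
of $M$.
\end{prop}

\begin{proof}
Let $i<j$. By \eqref{quad0} if $j=i+1$, and by \eqref{quad} with
$(k,l)=(i,j-1)$ otherwise, $x_ix_j$ is a $\mathbb Z[q^2]$-combination of
products $x_{i'}x_{j'}$ with $i',j'\in[i,j]$ and $i'>i$. So a monomial that is
not ordered is a combination of lexicographically larger monomials of the same
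length, with indices in the same finite interval. There are finitely many of
these, so the rewriting stops. Thus the $v_S$ span $L$ over $\mathbb Z[q^2]$,
and hence $M$ over $\mathbb K$.

For independence we may fix the length $n$. If $S=\{a_1>\dots>a_n\}$ and
$|T|=n$, then \eqref{wedge} and $L\cap M_0=\mathbb Z[q^2]v_\lambda$ give
\begin{equation}\label{gram}
\eta_{a_n}\cdots\eta_{a_1}v_T=\kappa_{S,T}\,v_\lambda,\qquad
\kappa_{S,T}\in\delta_{S,T}+q^2\mathbb Z[q^2].
\end{equation}
When $S$ and $T$ run over any finite family of $n$-element sets,
$\det(\kappa_{S,T})$ has constant term $1$. The corresponding $v_T$ are
therefore linearly independent over $\mathbb K$.
\end{proof}

\begin{rem}
The bilinear form of \cite{CFM10}, transported to $M$, satisfies
$(x_mv,v')=(v,y_mv')$ and $(v_\lambda,v_\lambda)=1$. So
$\kappa_{S,T}=(v_S,v_T)$, and \eqref{gram} is the orthonormality modulo $q^2$
of \cite[Section 4]{CFM15}. Likewise, undoing the shift in \eqref{wedge}
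recovers the two formulas at $q=0$ in \cite[Section 9]{CFM15}.
\end{rem}

\section{Imaginary crystal lattices and imaginary crystal bases}

Let $\mathbb A_0\subset\mathbb K$ be the local ring of functions without a pole
at $q^{1/2}=0$, and let $\mathfrak m$ be its maximal ideal, so that
$\mathbb A_0/\mathfrak m=\mathbb F$. The following definitions are from
\cite[Sections 8 and 9]{CFM15}.

The objects of the category $\mathcal O^q_{\mathrm{red,im}}$ are the direct
sums $V$ of modules $\tilde M_q(\lambda)$ with $\lambda(c)=0$ and
$\lambda(h)\ne0$. The operators $\tilde x_m^-$ and $\tilde\Omega_\psi(m)$ act
on $V$ summand by summand. An \emph{imaginary crystal lattice} of $V$ is a free
$\mathbb A_0$-submodule $\mathcal L$ that is stable under all these operators
and satisfies
\[
\mathbb K\otimes_{\mathbb A_0}\mathcal L\cong V,\qquad
\mathcal L=\bigoplus_\mu\mathcal L_\mu,
\]
where $\mathcal L_\mu$ is the intersection of $\mathcal L$ with the weight
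space $V_\mu$. A pair $(\mathcal L,\mathcal B)$ is an \emph{imaginary crystal
basis} of $V$ when:
\begin{enumerate}[(i)]
\item $\mathcal L$ is an imaginary crystal lattice;
\item $\mathcal B$ is a basis of
$\mathcal L/\mathfrak m\mathcal L=\mathbb F\otimes_{\mathbb A_0}\mathcal L$
over $\mathbb F$;
\item each element of $\mathcal B$ lies in some
$\mathcal L_\mu/\mathfrak m\mathcal L_\mu$;
\item all $\tilde x_m^-$ and $\tilde\Omega_\psi(m)$ send $\mathcal B$ into
$\pm\mathcal B\cup\{0\}$;
\item $\tilde x_m^-\tilde\Omega_\psi(-m)b=\tilde\Omega_\psi(-m)\tilde x_m^-b$
for all $m\in\mathbb Z$ and $b\in\mathcal B$ such that $\tilde x_m^-b$ and
$\tilde\Omega_\psi(-m)b$ are both nonzero.
\end{enumerate}
These definitions also make sense when $\lambda(h)=0$.

Let $\mathcal L(\lambda)$ be the $\mathbb A_0$-span of the ordered monomials in
$\tilde M_q(\lambda)$, and let $\mathcal B(\lambda)$ be the set of their
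classes in $\mathcal L(\lambda)/\mathfrak m\mathcal L(\lambda)$.

\begin{rem}
In \cite{CFM15} the space $\mathbb F\otimes_{\mathbb A_0}\mathcal L$ is written
$\mathcal L/q\mathcal L$, although $\mathfrak m=q^{1/2}\mathbb A_0$. The proof
below only needs $q^2\in\mathfrak m$, so it applies unchanged with
$q\mathbb A_0$ in place of $\mathfrak m$ and $\mathbb A_0/q\mathbb A_0$ in
place of $\mathbb F$. Also, the coefficient ring of $\mathcal L(\lambda)$ is
printed there as $\mathbb A$. The definition of a lattice requires
$\mathbb A_0$, which is the ring used when the theorem is restated in
\cite{CFM18}.
\end{rem}

\begin{thm}\label{main}
Let $\lambda(c)=0$. Then $\tilde M_q(\lambda)$ has the imaginary crystal basis
$(\mathcal L(\lambda),\mathcal B(\lambda))$. Moreover, for
$b\in\mathcal B(\lambda)$ and $m\in\mathbb Z$,
\begin{equation}\label{inverse}
\begin{aligned}
\tilde\Omega_\psi(-m)\,\tilde x_m^-b&=b&&\text{if }\tilde x_m^-b\ne0,\\
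\tilde x_m^-\,\tilde\Omega_\psi(-m)b&=b&&\text{if }\tilde\Omega_\psi(-m)b\ne0.
\end{aligned}
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{basis}, the weight vectors $v_S$ form a $\mathbb K$-basis
of $M$, and
\[
\mathcal L(\lambda)=\bigoplus_S\mathbb A_0v_S=\mathbb A_0L .
\]
Since $L$ is stable under all $x_m$ and $y_m$, this proves (i), (ii) and (iii).

As $q^2L\subset\mathfrak m\mathcal L(\lambda)$, the rules \eqref{wedge} hold in
$\mathcal L(\lambda)/\mathfrak m\mathcal L(\lambda)$. By \eqref{shift}, the
maps
\[
x_m\colon M_n\to M_{n+1},\qquad y_m\colon M_{n+1}\to M_n
\]
are $\xi_a$ and $\eta_a$ for the same index $a=m+n$. Together with
$y_mv_\lambda=0$, this gives (iv). By \eqref{wedge}, inserting $a$ into a set
and deleting $a$ are mutually inverse operations, and they carry the same sign,
because $\varepsilon(a,S)$ does not depend on whether $a\in S$. This gives
\eqref{inverse}. In particular, both sides of (v) are equal to $b$.
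\end{proof}

\begin{cor}[cf.\ \cite{CFM18}]
Every module in $\mathcal O^q_{\mathrm{red,im}}$ has an imaginary crystal
basis.
\end{cor}

\begin{proof}
For $V=\bigoplus_i\tilde M_q(\lambda_i)$ take
$\mathcal L=\bigoplus_i\mathcal L(\lambda_i)$ and
$\mathcal B=\bigsqcup_i\mathcal B(\lambda_i)$. The operators and the weight
decomposition respect the summands, so each of (i)--(v) follows from Theorem
\ref{main}.
\end{proof}

\end{document}
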